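\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\V{\mathcal{V}}
\def\la{\langle}
\def\ra{\rangle}
\def\ov{\overline}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Ground states and infinitely many solutions for conformally invariant Dirac equations on compact spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small On a closed spin manifold with positive Yamabe invariant, we study the Dirac equation whose potential is the convolution of the density with a power of the Green's function of the conformal Laplacian. Maalaoui and Martino obtained a strict Aubin-type inequality, and hence one solution, in dimension at least four. We prove the strict inequality in every dimension $n\geq 3$, and we show that there are always infinitely many solutions, with energies of order $k^{2/n}$. We also prove that the conformal Dirac-Einstein system, for which general existence was known only in dimension four, has infinitely many smooth solutions in every dimension $n\geq3$. Their energies obey a Weyl law whose coefficient is the Yamabe invariant, and the normalized conformal factors accumulate at Yamabe minimizers. No symmetry or genericity is assumed.}

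\medskip
\noindent{\small Keywords: Dirac operator, Conformal Dirac-Einstein system, Morse index, Weyl law.}

\section{Introduction and motivation}

Throughout, $(M,g)$ is a closed connected spin manifold of dimension $n\geq3$, with Dirac operator $D$ and conformal Laplacian $L=-\Delta+\frac{n-2}{4(n-1)}R$. We put
$$s=\frac{n-2}{2},\qquad \theta=\frac{2}{n-2},\qquad n'=\frac n{n-1},\qquad 2^*=\frac{2n}{n-2},$$
and we assume that $Y(M,[g])=\inf_u \int uLu/\|u\|_{2^*}^2$ is positive. The conformal Dirac-Einstein system
\begin{equation}\label{DE}
Lu=\frac1{n-2}|\psi|^2u^{\theta-1},\qquad D\psi=u^{\theta}\psi,\qquad u>0,
\end{equation}
describes the critical points of $\mathcal E(u,\psi)=\int_M \big(uLu+\la D\psi,\psi\ra-u^\theta|\psi|^2\big)$. For $n=4$ one can eliminate $u$ by means of the Green's function $G\sim b_nd(x,y)^{2-n}$ of $L$. Maalaoui and Martino \cite{MM} extended the resulting equation to all dimensions as
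\begin{equation}\label{eqv}
D\psi=(V|\psi|^2)\psi,\qquad V(x,y)=h_n\big(G(x,y)/b_n\big)^{\theta}.
\end{equation}
Here kernels are identified with their integral operators, and $V_0=h_n|x-y|^{-2}$ is the Green's function of $(-\Delta)^s$ on $\R^n$. Equation \eqref{eqv} has the conformally invariant energy
$$J(\psi)=\frac12\int_M\la D\psi,\psi\ra-\frac14\V(|\psi|^2),\qquad \V(\sigma)=\int_M\sigma\, V\sigma .$$
We write $\ov Y(M,[g])$ for the infimum of $J$ over the non-trivial solutions, and call a solution attaining it a ground state. The value $\ov Y(S^n,[g_0])$ for the round sphere was computed in \cite{MMM}, and the main theorem of \cite{MM} reads as follows.

\begin{theorem}[\cite{MM}]\label{old}
Let $n\geq4$. Then \eqref{eqv} has a ground state, and $\ov Y(M,[g])<\ov Y(S^n,[g_0])$ if $M$ is not conformal to the round sphere.
\end{theorem}

\noindent
This gives one solution of \eqref{DE} when $n=4$. In the other dimensions, the existence results for \eqref{DE} that we know of require an Aubin-type inequality or a symmetry as a hypothesis \cite{MM19}, or are perturbations from the round sphere \cite{GMM,XXY}.

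Our first result adds dimension three to Theorem \ref{old}, and replaces one solution by infinitely many in every dimension.

\begin{theorem}\label{main}
Let $(M,g)$ be a closed connected spin manifold with $n\geq3$ and $Y(M,[g])>0$.
\begin{itemize}
\item[i)] Equation \eqref{eqv} has a smooth ground state, and $\ov Y(M,[g])<\ov Y(S^n,[g_0])$ if $M$ is not conformal to the round sphere.
\item[ii)] There is $C>0$ such that, for every large integer $k$, \eqref{eqv} has a smooth solution $\psi_k$ with
$$C^{-1}k^{2/n}\leq J(\psi_k)\leq Ck^{2/n}.$$
\end{itemize}
\end{theorem}

\noindent
The method also solves the Dirac-Einstein system itself. Let $\kappa=2^{[n/2]}(2\pi)^{-n}|B^n|$, where $B^n$ is the Euclidean unit ball.

\begin{theorem}\label{mainDE}
Under the same assumptions, \eqref{DE} has a sequence of smooth solutions $(u_k,\psi_k)$, with $u_k>0$ and $\psi_k\not\equiv0$, such that
$$\mathcal E(u_k,\psi_k)=\big(Y(M,[g])+o(1)\big)\Big(\frac k\kappa\Big)^{\frac{n-2}n}.$$
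Along a subsequence, $u_k/\|u_k\|_{2^*}$ converges in $H^1$ to a minimizer of the Yamabe quotient.
\end{theorem}

\noindent
At a solution, $\mathcal E$ is a fixed multiple of the total scalar curvature of $u^{4/(n-2)}g$. Hence:

\begin{corollary}
The class $[g]$ contains infinitely many pairwise non-isometric metrics $\tilde g$ carrying a spinor with $D_{\tilde g}\tilde\psi=\tilde\psi$ and $R_{\tilde g}=\frac{4(n-1)}{(n-2)^2}|\tilde\psi|^2$.
\end{corollary}

\noindent
We make no claim about least energy solutions of \eqref{DE} when $n\neq4$.

The solutions of high energy lie far above the compactness threshold, and we do not exclude bubbling there. We construct approximate solutions of $D\psi=\lambda U\psi$ whose relative Morse index, nullity included, is at least $k$. A Weyl bound, uniform over potentials that may concentrate, then forces $\int U^n$ to exceed what bubbles alone can carry. The weak limit therefore keeps a definite part of the energy. Combining Morse indices with eigenvalue counts goes back to Bahri-Lions \cite{BL} and Tanaka \cite{Ta}, for subcritical problems. Here the sharp constant in the count is essential. To obtain it we use piecewise constant approximation, in the spirit of \cite{BS,DJP}.

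We prove Theorem \ref{main} i) in all dimensions without using Theorem \ref{old}, for two reasons. First, \cite{MM} takes from \cite{SX} a negative sign for a fourth order term of the Dirac energy. Wei and Xu \cite{WX} have since pointed out that this sign is not justified, and that the term can raise the energy. We compute this term together with the two-point expansion of $V$, and find that the gain from $V$ is at least $\frac n{n-6}$ times the loss when $n\ge7$. Second, the reduction used in \cite{MM} comes from \cite{MMM}, where the kernel is positive semi-definite. For the fractional power $G^\theta$ we prove a local substitute for this property. The test spinor is that of \cite{AGHM,MM}, and the division into cases is that of Aubin and Schoen \cite{LP}. Powers of $G$ were used earlier, with the positive mass theorem, in a scalar problem by Han and Zhu \cite{HZ}.

Section 2 collects known facts and the properties of $V$. Section 3 reduces the existence of a ground state to an estimate on a test spinor, which is proved in Section 4. Section 5 contains the multiplicity results.

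\section{Preliminaries}

We denote by $\la\cdot,\cdot\ra$ the real part of the Hermitian product, and all dimensions and multiplicities are real. Since $Y(M,[g])>0$, the operator $D$ is invertible. The space $H^{1/2}$, with norm $\|\psi\|=\||D|^{1/2}\psi\|_2$, is the sum of the positive and negative spectral subspaces $H^\pm$. We have $H^{1/2}\subset L^{2n'}$ and $L^{2n/(n+1)}\subset H^{-1/2}$. By Weyl's law, the positive eigenvalues $\mu_1\le\mu_2\le\cdots$ of $D$ satisfy
\begin{equation}\label{weyl}
k=(\kappa\,\mathrm{Vol}(M)+o(1))\mu_k^n.
\end{equation}

Let $f=(1+|x|^2)^{-1}$, and let $D_0$ be the Euclidean Dirac operator. On $\R^n$ we have the sharp inequalities
\begin{gather}
\|V_0\sigma\|_n^2\leq S\,\V_0(\sigma),\qquad \V_0(\sigma):=\int\sigma V_0\sigma\leq S\|\sigma\|_{n'}^2,\label{hls}\\
\Lambda\int\la D_0\phi,\phi\ra\leq\|D_0\phi\|^2_{\frac{2n}{n+1}},\qquad \Lambda=\frac n2|S^n|^{1/n}=\|nf\|_n.\label{hij}
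\end{gather}
See \cite{Li} for \eqref{hls}, and \cite{Hi,Am} for \eqref{hij}. Both inequalities in \eqref{hls} are equalities for $\sigma=f^{n-1}$, and $V_0f^{n-1}=h_n(\int f^{n-1})f$. By \cite{MMM}, the round sphere has a ground state, and
$$\ov Y(S^n,[g_0])=K_0/4,\qquad K_0:=\Lambda^2/S.$$

We use the Cwikel-Lieb-Rozenblum (CLR) inequality \cite{Cw}, transferred to $M$ by a partition of unity. For $0<\alpha<n/2$ and $U\geq0$, it states that $\int U|\phi|^2\leq\|\phi\|_{H^\alpha}^2$ on a subspace of codimension at most $C\int U^{n/(2\alpha)}$.

Hadamard's construction (\cite[\S17.4]{Ho}, see also \cite{PR}) gives, near the diagonal,
\begin{equation}\label{had}
G=b_n\big(\alpha_0d^{2-n}+\alpha_1\log d+\alpha_2\big).
\end{equation}
The functions $\alpha_i(x,y)$ are smooth, and $\alpha_1=0$ for odd $n$. Up to $O(d^3)$, the function $\alpha_0-1$ is a quadratic form in $\exp_y^{-1}x$ whose coefficients are linear in $\mathrm{Ric}(y)$. Since $G>0$, we have $G\asymp d^{2-n}$ and $V\asymp d^{-2}$ on $M\times M$.

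\begin{proposition}\label{propV}
\begin{itemize}
\item[i)] $V-(1-\Delta)^{-s}$ is a pseudodifferential operator of order $1-n$.
\item[ii)] For $\rho\geq0$ we have $\V(\rho)\asymp\|\rho\|^2_{H^{-s}}$ and $\|V\rho\|_n^2\leq C\V(\rho)$.
\item[iii)] Given $p\in M$, there is $\delta>0$ such that $\V(\sigma)\geq0$ for every $\sigma\in L^{n'}$ which is non-negative outside $B_{2\delta}(p)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{had}, in a chart $V(x,x+z)=h_n/g_x(z,z)+e(x,z)$, with $|\partial_x^\alpha\partial_z^\beta e|\leq C_{\alpha\beta}|z|^{-1-|\beta|}$. The description of pseudodifferential operators by their kernels \cite[Ch.~VI]{St} gives i). The kernel of $(1-\Delta)^{-s}$ is also comparable to $d^{-2}$, and $V$ maps $H^{-s}$ to $H^s\subset L^n$. This gives ii), which extends to non-negative distributions in $H^{-s}$ by heat regularization.

Suppose that iii) fails. Then there are $\sigma_j$, non-negative outside $B_{1/j}(p)$, with $\|\sigma_j\|_{H^{-s}}=1$ and $\V(\sigma_j)<0$. A weak limit $\sigma$ is non-negative on $M\setminus\{p\}$. Since $s<n/2$, cut-off functions shrinking to $p$ tend to zero in $H^s$, so $\sigma\geq0$ on $M$. The operator in i) is compact from $H^{-s}$ to $H^s$. Along a subsequence we obtain
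$$\V(\sigma_j)\to1-\|\sigma\|_{H^{-s}}^2+\V(\sigma),$$
which is positive by ii). This is a contradiction.
\end{proof}

\begin{lemma}\label{reg}
Weak solutions $\psi\in H^{1/2}$ of \eqref{eqv} are smooth. So are weak solutions $(u,\psi)\in H^1\times H^{1/2}$ of \eqref{DE} with $\inf u>0$.
\end{lemma}

\begin{proof}
In both cases $D\psi=U\psi$ with $U\in L^n$. Write $U=U_1+U_2$, with $\|U_1\|_n$ small and $U_2$ bounded. Then $1-D^{-1}U_1$ is invertible by a Neumann series on $L^r$, for $r$ in any prescribed compact subset of $(n',\infty)$. Iterating $\psi=(1-D^{-1}U_1)^{-1}D^{-1}U_2\psi$ gives $\psi\in L^r$ for all finite $r$. The usual elliptic bootstrap now applies, using Proposition \ref{propV} i) for \eqref{eqv}.
\end{proof}

\section{Functional Setting}

Let $\psi_j\rightharpoonup\psi$ in $H^{1/2}$, and put $\phi_j=\psi_j-\psi$ and $\sigma_j=|\phi_j|^2$. Then $\sigma_j\to0$ in $L^r$ for $r<n'$, and $V\sigma_j$ is bounded in $L^n$ and tends to zero in measure. By Vitali's theorem,
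\begin{equation}\label{split}
\begin{gathered}
|\psi_j|^2=|\psi|^2+\sigma_j+o(1)\ \text{ in }L^{n'},\qquad \V(|\psi_j|^2)=\V(|\psi|^2)+\V(\sigma_j)+o(1),\\
(V|\psi_j|^2)\psi_j=(V|\psi|^2)\psi+(V\sigma_j)\phi_j+o(1)\ \text{ in }L^{\frac{2n}{n+1}},
\end{gathered}
\end{equation}
and $(V\sigma_j)\phi_j\rightharpoonup0$. The part that is lost in the limit obeys the Euclidean inequalities.

\begin{lemma}\label{conc}
We have $\|V\sigma_j\|_n^2\leq S\V(\sigma_j)+o(1)$. Moreover, if $\xi_j\rightharpoonup0$ in $W^{1,2n/(n+1)}$, then $\Lambda\int\la D\xi_j,\xi_j\ra\leq\|D\xi_j\|_{2n/(n+1)}^2+o(1)$.
\end{lemma}

\begin{proof}
Take $\sum\chi_i^2=1$, with smooth $\chi_i\geq0$ supported in small balls $B_i$. On these balls, \eqref{hls} for non-negative densities and \eqref{hij} hold for $g$ up to a factor $1+\e$. The commutator $[V,\chi_i]$ has kernel $O(d^{-1})$, so it maps $L^r$ to $L^n$ for every $r>1$. Since $\sum\chi_i(x)\chi_i(y)\leq1$,
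$$\|V\sigma_j\|_n^2\leq\sum_i\|\chi_iV\sigma_j\|_n^2=\sum_i\|V(\chi_i\sigma_j)\|_{L^n(B_i)}^2+o(1)\leq(1+\e)S\V(\sigma_j)+o(1).$$
For the second claim, use $\int\la D\xi,\xi\ra=\sum\int\la D(\chi_i\xi),\chi_i\xi\ra$, Rellich's theorem, and the inequality $\sum\|\chi_iD\xi\|_r^2\leq\|D\xi\|_r^2$, which holds for $r\le2$. Finally let $\e\to0$.
\end{proof}

\begin{proposition}\label{ground}
Suppose that $c^*=\sup_{\R\varphi+H^-}J<K_0/4$ for some $\varphi\notin H^-$. Then \eqref{eqv} has a ground state, and $0<\ov Y(M,[g])\leq c^*$.
\end{proposition}

\begin{proof}
H\"older's inequality gives
\begin{equation}\label{hold}
\|U\psi\|^2_{\frac{2n}{n+1}}\leq\|U\|_n\int U|\psi|^2\qquad(U\geq0).
\end{equation}
Let $(\psi_j)$ be a Palais-Smale sequence at a level $c<K_0/4$. Then $\V(|\psi_j|^2)=4c+o(1+\|\psi_j\|)$. By \eqref{hold} and Proposition \ref{propV} ii), $\|\psi_j\|\leq C\V(|\psi_j|^2)^{3/4}+o(1)$. So the sequence is bounded, and a subsequence converges weakly to a solution $\psi$.

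By \eqref{split}, $b=\lim\V(\sigma_j)\leq4c$, and $\xi_j=D^{-1}((V\sigma_j)\phi_j)$ equals $\phi_j+o(1)$ in $H^{1/2}$. Thus $\int\la D\xi_j,\xi_j\ra\to b$. Lemma \ref{conc} and \eqref{hold} yield $\Lambda b\leq S^{1/2}b^{3/2}$. Since $b<K_0$, we get $b=0$, and the convergence is strong.

The quartic part of $J$ is non-negative and weakly sequentially lower semicontinuous, and its gradient is weakly sequentially continuous. Also, $J$ has a positive lower bound on a small sphere of $H^+$, and $J\le0$ on $H^-$. On the unit vectors of $\R\varphi+H^-$ with $\|\psi^+\|\geq\|\psi^-\|$, the quartic part has a positive lower bound, because weak limits of such vectors are non-zero. Hence $J\leq0$ outside a ball of $\R\varphi+H^-$. Under these hypotheses, the linking theorem of Kryszewski and Szulkin \cite{KS} provides a Palais-Smale sequence at a level in $(0,c^*]$. We obtain a non-trivial solution with energy at most $c^*$.

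Every non-trivial solution satisfies $\V(|\psi|^2)\leq C\|\psi\|^4\leq C\V(|\psi|^2)^3$, so $\ov Y(M,[g])>0$. A minimizing sequence of solutions is a Palais-Smale sequence below $K_0/4$, so the infimum is attained.
\end{proof}

\begin{proposition}\label{level}
Let $\varphi_\e$ be smooth spinors, bounded in $L^{2n'}$ and supported in the ball of Proposition \ref{propV} iii). Set
$$\rho_\e=|\varphi_\e|^2,\quad I_\e=\int\la D\varphi_\e,\varphi_\e\ra,\quad K_\e=\V(\rho_\e),\quad \gamma_\e=\|\nabla J(\varphi_\e)\|_{H^{-1/2}}.$$
If $\gamma_\e\to0$ and $K_\e\to K_0$, then for small $\e$ we have $\varphi_\e\notin H^-$ and
$$\sup_{\R\varphi_\e+H^-}J\leq\frac{I_\e^2}{4K_\e}+O(\gamma_\e^2).$$
\end{proposition}

\begin{proof}
We drop the index $\e$. The spinors $\varphi$ are bounded in $H^{1/2}$, so $I=K+O(\gamma)>0$. For any $\mu$ and $\psi$ we have $\V(|\psi|^2-\mu\rho)\geq0$, that is,
$$J(\psi)\leq\tfrac12\mathfrak q(\psi)+\tfrac14\mu^2K,\qquad \mathfrak q(\psi)=\int\la(D-\mu V\rho)\psi,\psi\ra .$$
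Take $\mu=I/K+C_2\gamma^2$. Then $\mathfrak q(\varphi)=-C_2K\gamma^2$, and $\|(D-\mu V\rho)\varphi\|_{H^{-1/2}}\leq C_1(\gamma+C_2\gamma^2)$ with $C_1$ independent of $C_2$. For $\phi\in H^-$ we have $\mathfrak q(\phi)\leq-\|\phi\|^2$, and so
$$\mathfrak q(\varphi+\phi)\leq-C_2K\gamma^2+C_1^2(\gamma+C_2\gamma^2)^2.$$
With $C_2=2C_1^2/K_0$, the right side is non-positive for small $\e$. By homogeneity, $\mathfrak q\leq0$ on $\R\varphi+H^-$.
\end{proof}

\section{Test Spinor and Energy Estimates}

In this section $M$ is not conformal to the round sphere. If $n\geq6$ and $M$ is not locally conformally flat, we choose a point $p$ where the Weyl tensor $W$ is non-zero, and speak of the \emph{Weyl case}. Otherwise $p$ is arbitrary, and we speak of the \emph{mass case}.

We use conformal normal coordinates at $p$ with $\det g\equiv1$ \cite{LP,Gu}, taking $g$ flat near $p$ when $M$ is locally conformally flat. Then $\mathrm{Ric}(p)=0$ and
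$$g=e^h,\qquad \tr h=0,\qquad h(x)x=0,\qquad h=T+O(|x|^3),\qquad T_{ij}(x)=-\tfrac13W_{ikjl}(p)x^kx^l.$$
The tensor $T$ is trace-free, divergence-free and harmonic. For two points $x,y$ we write
$$z=x-y,\qquad r=|z|,\qquad q=r^2,\qquad \ell=|x|+|y|,\qquad G_0=b_nr^{2-n}.$$
We also put $w=T(x)(y,y)$. By the symmetries of $W$, we have $w=T(y)(x,x)$, and $w=T(x')(z,z)$ for every $x'$ on the line through $x$ and $y$.

A bar denotes the average under the simultaneous action of $O(n)$ on all variables and indices. An invariant trace-free symmetric tensor field annihilating $x$ is zero, so $\ov h=0$. Averaging only over the rotations that fix $x$, we see that
\begin{equation}\label{wzero}
\int w\,q^{-2}\rho(y)\,dy=0\qquad\text{for radial }\rho\in C_c^\infty .
\end{equation}

\begin{lemma}\label{two}
For $x,y$ near $0$,
$$G/G_0=1+\Gamma_2+\Gamma_3+\Gamma_4+r^{n-2}(A_1\log r+A)+O\big(\ell^5+\ell r^{n-2}|\log r|\big).$$
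Here $\Gamma_j$ is a homogeneous polynomial of degree $j$ in $(x,y)$ whose coefficients are smooth even functions of $z/r$. We have $\Gamma_2=-sw/q$ and $\ov\Gamma_2=\ov\Gamma_3=0$. In the mass case, $A_1=0$ and $A>0$. In the Weyl case with $n=6$, $A_1<0$. If $g$ is flat near $p$, then $G/G_0=1+r^{n-2}(A+O(\ell))$.
\end{lemma}

\begin{proof}
Write $d^2=m_{ij}(x,y)z^iz^j$ with $m$ smooth. In \eqref{had}, expand $\alpha_1$, $\alpha_2$ and
$$\Theta(x,y,\omega)=\alpha_0(x,y)\,(m_{ij}(x,y)\omega^i\omega^j)^{-s},\qquad|\omega|=1,$$
by Taylor's formula in $(x,y)$, and then set $\omega=z/r$. We have $\alpha_0=1+O(\ell^3)$ because $\mathrm{Ric}(p)=0$. The first variation of $d^2$ in the direction $T$ is the mean of $T(z,z)$ over the segment $[y,x]$, which is $w$. So there is no term of degree one, and $\Gamma_2=-sw/q$. The averages vanish because $\ov T=0$ and $\Gamma_3$ is odd. In the flat case $G-G_0$ is smooth.

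It remains to identify the constants, by setting $y=0$. By \cite[Lemma 6.4]{LP}, in the mass case $G(x,0)=b_n(r^{2-n}+A(p))+o(1)$, and $A(p)>0$ by the positive mass theorem \cite{Wi,LP}. By the same lemma, for $n=6$ the coefficient of $\log r$ is a negative multiple of $|W(p)|^2$.
\end{proof}

Let $\xi$ be a constant spinor with $h_n|\xi|^2\int f^{n-1}=n$, and let $\Psi=f^{n/2}(1-x)\cdot\xi$. Then
$$|\Psi|^2=|\xi|^2f^{n-1},\quad D_0\Psi=nf\Psi,\quad V_0|\Psi|^2=nf,\quad K_0=n|\xi|^2\int f^n=S\big\||\Psi|^2\big\|_{n'}^2.$$
Fix a small $\delta$ and a radial cut-off $0\leq\eta\leq1$, equal to $1$ on $B_\delta$ and supported in $B_{2\delta}$. In the Bourguignon-Gauduchon trivialization, set
$$\Psi_\e=\e^{-\frac{n-1}2}\Psi(x/\e),\qquad \varphi_\e=\eta\Psi_\e,\qquad P_\e=V_0|\Psi_\e|^2=\frac{n\e}{\e^2+|x|^2}.$$
With $B=e^{-h/2}$, the Dirac operator is $D=\sum B_{ij}e_i\cdot\partial_j+X+\Omega$, see \cite{AGHM}. Here $\Omega=O(|x|^3)$ is a $3$-form, and the vector $X=\frac12\sum(\partial_jB_{ij})e_i$ is $O(|x|^2)$ because $\operatorname{div}T=0$. Since $B$ is symmetric and $Bx=x$,
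\begin{equation}\label{Dphi}
D\varphi_\e=P_\e\varphi_\e+\nabla\eta\cdot\Psi_\e+(X+\Omega)\cdot\varphi_\e+\eta\,\e^{-\frac{n+1}2}f(x/\e)^{\frac n2}(\tr B-n)\xi,
\end{equation}
where $\tr B-n=\frac18|T|^2+O(|x|^5)$. We use the notation of Proposition \ref{level}. Scaling gives
\begin{equation}\label{mom}
\V_0(\rho_\e)=K_0+O(\e^n),\qquad\iint V_0\,\ell^j\rho_\e(x)\rho_\e(y)=O(\e^j)\quad(0\le j<n).
\end{equation}
In particular $K_\e\to K_0$.

\begin{proposition}\label{grad}
Uniformly in $\xi$ we have $\gamma_\e=O(\e^\tau)$, with $\tau=\frac n2-\frac34$ in the mass case and $\tau=\frac94$ in the Weyl case.
\end{proposition}

\begin{proof}
In both cases $\tau<n-2$, $\tau<\frac{n-1}2$, and $V=V_0(1-w/q+O(\ell^\tau))$. The first condition gives $V_0(|y|^\tau f^{n-1})\leq Cf$. By \eqref{wzero}, on $B_{2\delta}$,
$$|V\rho_\e-P_\e|\leq C(\e+|x|)^\tau P_\e+C\e^{n-1}\leq C(\e+|x|)^{\tau-1}.$$
By \eqref{Dphi}, $|D\varphi_\e-P_\e\varphi_\e|\leq C|x|^2|\Psi_\e|$. This error vanishes on $B_\delta$ in the flat case, and $\tau\le3$ in the other cases. Therefore
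$$\gamma_\e\leq C\big\|(\e+|x|)^{\tau-1}\Psi_\e\big\|_{\frac{2n}{n+1}}\leq C\e^\tau\big\|(1+|x|)^{\tau-n}\big\|_{\frac{2n}{n+1}}.$$
The last norm is finite since $\tau<\frac{n-1}2$.
\end{proof}

We now choose $\xi$. For $n\geq4$, a product of three distinct Clifford generators has trace zero, and $(1-x/\e)(1+x/\e)$ is a scalar. So the Hermitian form $\xi\mapsto\int\la\Omega\cdot\varphi_\e,\varphi_\e\ra$ has trace zero, and for each $\e$ we choose $\xi$ to make it non-positive. For $n=3$ it is $O(\e^2)$ for every $\xi$. Multiplication by a vector is skew, so \eqref{Dphi} gives
\begin{equation}\label{I}
I_\e\leq K_0+|\xi|^2\int\eta^2\e^{-n}f(x/\e)^n(\tr B-n)\,dx,
\end{equation}
with an additional $O(\e^2)$ if $n=3$.

\subsection{The case $n=3,4,5$ or $M$ locally conformally flat}

\begin{proposition}\label{mass}
There is $c>0$ such that, for small $\e$, $I_\e\leq K_0+O(\e^{n-1})$ and $K_\e\geq K_0+c\e^{n-2}$.
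\end{proposition}

\begin{proof}
Here $\tr B-n=O(|x|^{n-1})$, so the first estimate follows from \eqref{I}. By Lemma \ref{two},
$$\ov V=V_0\big(1+\theta Ar^{n-2}+O(\ell^{n-3/2})\big),\qquad A>0.$$
Since $\rho_\e$ is radial, we may replace $V$ by $\ov V$ in $K_\e$. We conclude by \eqref{mom}.
\end{proof}

\subsection{The case $n\geq6$ with $M$ not locally conformally flat}

Define $\nu$ by $\ov{|T|^2}=(n-1)\nu|x|^4$. It is positive because $W(p)\neq0$. Put
$$t=\la x,y\ra,\qquad a=|x|^2|y|^2-t^2\geq0,\qquad b=|y|^2,$$
so that $|x|^2=q+2t-b$. We denote by $\nabla_S$ and $\Delta_S$ the gradient and Laplacian in the variable $x/|x|$. Thus $|\nabla_St|^2=a$ and $\Delta_St=-(n-1)t$.

\begin{lemma}\label{G4}
For $n\geq7$,
\begin{equation}\label{gamma4}
\ov\Gamma_4=s\nu\Big[\frac n{2(n+1)}\frac{a^2}{q^2}-\frac{ta}{2q}+\frac a4-\frac{tq}8+\frac{n+2}{16(n-6)}q^2\Big].
\end{equation}
\end{lemma}

\begin{proof}
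We need five averages:
\begin{gather*}
\ov{T^2}=\nu|x|^2(|x|^2\mathrm{Id}-x\otimes x),\qquad \ov{|\partial T|^2}=2(n+2)(n-1)\nu|x|^2,\\
\ov{\la T(x),T(y)\ra}=\nu((n-1)t^2-a),\qquad\ov{w^2}=\frac{2\nu}{n+1}a^2,\qquad \ov{\la T(x)z,T(y)z\ra}=\nu ta.
\end{gather*}
The first follows from $T(x)x=0$, and the second from $\Delta|T|^2=2|\partial T|^2$. The third is the only invariant polynomial of bidegree $(2,2)$ that is harmonic in $x$ and has the right value at $x=y$. The fourth holds because a trace-free symmetric form $Z$ on $x^\perp$ has mean square $2|Z|^2/(n^2-1)$ on the unit sphere. For the fifth, apply $\nabla_x\cdot\nabla_y$ to the fourth: this operator sends $w^2$ to $-8\la T(x)z,T(y)z\ra$ and $a^2$ to $-4(n+1)ta$.

The scalar curvature is $R=\partial_i\partial_jh_{ij}-\frac14|\partial T|^2+O(|x|^3)$, see \cite{Br}. By its construction, the expansion in Lemma \ref{two} can be differentiated off the diagonal. In $L_xG=0$ we collect the terms of relative degree four and average them. The terms linear in $h$ that act on $G_0$ disappear, because $\ov h=0$. With $\mathcal LF=q^s\Delta_x(q^{-s}F)$, this leaves
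$$\mathcal L\ov\Gamma_4=q^s\,\ov{T_{ij}(x)\partial_i\partial_j(q^{-s}\Gamma_2)}-\frac\nu2|x|^2q^s\Delta_Sq^{-s}-\frac{s(n+2)}4\nu|x|^2.$$
Writing $w=T(y)(z,z)$, we find
$$q^sT_{ij}(x)\partial_i\partial_j(q^{-s}\Gamma_2)=-s\Big[n(n+2)\frac{w^2}{q^3}-4n\frac{\la T(x)z,T(y)z\ra}{q^2}+2\frac{\la T(x),T(y)\ra}q\Big].$$
Therefore
$$\mathcal L\ov\Gamma_4=-s\nu\Big[\frac{2n(n+2)}{n+1}\frac{a^2}{q^3}-\frac{4nta}{q^2}+\frac{2(n-1)t^2-2a}q+|x|^2\Big(\frac{na}{q^2}-\frac{(n-1)t}q+\frac{n+2}4\Big)\Big].$$
The right side of \eqref{gamma4} solves the same equation, as one checks from
\begin{gather*}
\mathcal L\frac{a^2}{q^2}=4(n+1)\frac{ab}{q^2}-4(n+2)\frac{a^2}{q^3},\qquad
\mathcal L\frac{ta}q=2(n-1)\frac{bt}q-2n(2t-b)\frac a{q^2},\\
\mathcal La=2(n-1)b-4(n-2)\frac aq,\quad \mathcal L(tq)=-2(n-4)(2t-b),\quad\mathcal Lq^2=-4(n-6)q.
\end{gather*}

Fix $y\neq0$, and multiply the difference of the two sides of \eqref{gamma4} by $r^{2-n}$. The result is harmonic in $x\neq y$, is $O(r^{2-n})$ near $y$, and is $O(r^{6-n})$ at infinity. As $n\geq7$, it is a multiple of $r^{2-n}$, so the difference does not depend on $x$. Now let $x\to y$ along $\R y$. The right side of \eqref{gamma4} tends to zero. So does the left side, because $\Theta(y,y,\omega)=g_y(\omega,\omega)^{-s}=1$ for $y\in\R\omega$.
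\end{proof}

\begin{proposition}\label{weylcase}
Let $\beta=\frac{(n-1)(n+2)}{4(n-2)(n-4)}\nu$. Then $I_\e\leq K_0\big(1+\frac\beta2\e^4+o(\e^4)\big)$, and
$$K_\e\geq\begin{cases}K_0+c\,\e^4|\log\e|\ \text{ for some }c>0,&n=6,\\[2pt] K_0\big(1+\frac n{n-6}\beta\e^4+o(\e^4)\big),&n\geq7.\end{cases}$$
\end{proposition}

\begin{proof}
The moments $m_j=\int|x|^jf^n/\int f^n$ are $m_2=\frac n{n-2}$ and $m_4=\frac{n(n+2)}{(n-2)(n-4)}$. The last term of \eqref{I} equals $K_0\frac{(n-1)\nu}{8n}m_4\e^4+o(\e^4)$, which is the first claim.

For $n=6$ we have $\ov V=V_0(1+\theta A_1r^4\log r+O(\ell^4))$ with $A_1<0$, and we apply \eqref{mom}.

For $n\geq7$ we have $\ov V=V_0\big(1+\theta\ov\Gamma_4+\frac{\theta(\theta-1)}2\ov{\Gamma_2^2}+O(\ell^{9/2})\big)$. By Lemma \ref{G4} and the value of $\ov{w^2}$,
$$\ov V=V_0+h_n\nu\Big[\Big(\frac2{n+1}\frac{a^2}{q^3}-\frac{ta}{2q^2}\Big)-\frac t8+\frac a{4q}+\frac{n+2}{16(n-6)}q\Big]+O(V_0\ell^{9/2}).$$
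We integrate against $\rho_\e(x)\rho_\e(y)$. The term in parentheses contributes zero, because
$$\operatorname{div}_S(aq^{-2}\nabla_St)=4a^2q^{-3}-(n+1)taq^{-2}.$$
The term $t$ also contributes zero, and $a/q\geq0$. Finally,
$$h_n\iint q\,|\Psi(x)|^2|\Psi(y)|^2=2K_0(m_2+m_4)=\frac{4n(n-1)}{(n-2)(n-4)}K_0 .$$
Together with \eqref{mom}, this gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
The sphere was discussed in Section 2. Otherwise, Proposition \ref{grad} gives $\gamma_\e^2=o(\e^{n-2})$ in the mass case, and $\gamma_\e^2=o(\e^4)$ in the Weyl case. By Propositions \ref{mass} and \ref{weylcase}, $I_\e^2/K_\e$ is at most $K_0-c\e^{n-2}$, respectively $K_0-c\e^4$. Propositions \ref{level} and \ref{ground} and Lemma \ref{reg} finish the proof.
\end{proof}

\begin{corollary}\label{gauge}
If $M$ is not conformal to the round sphere, some metric in $[g]$ satisfies $\mathrm{Vol}(M)>S^{n/2}$ and $\int\rho\leq\V(\rho)^{1/2}$ for all $\rho\geq0$.
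\end{corollary}

\begin{proof}
Fix $\e$ with $K_\e>K_0$, and let $U_0=K_\e^{-1/2}V\rho_\e$, a smooth positive function. For $\rho\geq0$ we have $\V(\rho-\mu\rho_\e)\geq0$ for all real $\mu$, and hence $\int U_0\rho\leq\V(\rho)^{1/2}$. By H\"older's inequality, $\|U_0\|_n^2\geq K_\e/\|\rho_\e\|_{n'}^2>S$. By conformal covariance, the metric $U_0^2g$ has both properties.
\end{proof}

\section{Morse Index and Spectral Estimates}

We treat \eqref{eqv} and \eqref{DE} together. Until Subsection 5.2, $M$ is not conformal to the round sphere. For smooth $\rho\geq0$, $\rho\not\equiv0$, we define a number $\Phi(\rho)$ and a potential $U$ as follows.

\begin{itemize}
\item For \eqref{eqv}, let $g$ be the metric of Corollary \ref{gauge}. Put $\Phi(\rho)=\V(\rho)^{1/2}$, $U=V\rho/\Phi(\rho)$ and $v_0=S^{n/2}$.
\item For \eqref{DE}, let $g$ be a Yamabe minimizer, scaled so that $\int L1=1$. Its volume is $Y(M,[g])^{-n/(n-2)}$. Put $v_0=Y(S^n,[g_0])^{-n/(n-2)}$ and
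$$\Phi(\rho)=\max\Big\{\int u^\theta\rho:\ u\geq0,\ \int uLu=1\Big\},$$
and let $U=u^\theta$, where $u$ is the maximizer.
\end{itemize}
By Corollary \ref{gauge}, respectively by the Aubin-Schoen inequality $Y(M,[g])<Y(S^n,[g_0])$ \cite{LP},
\begin{equation}\label{gap}
\Phi(\rho)\geq\int\rho,\qquad v:=\mathrm{Vol}(M)>v_0.
\end{equation}

The maximizer $u$ is unique, smooth and positive, depends smoothly on $\rho$, and solves
\begin{equation}\label{EL}
Lu=\rho u^{\theta-1}/\Phi(\rho).
\end{equation}
Indeed, for $n=3$ it is the first eigenfunction of $L$ with weight $\rho$, which is simple. For $n\geq4$ we have $\theta\leq1$, and small and large multiples of $G\rho$ are sub- and supersolutions of $L\tilde u=\rho\tilde u^{\theta-1}$. The resulting solution is the unique maximizer of the strictly concave functional $\frac2\theta\int\rho\tilde u^\theta-\int\tilde uL\tilde u$ on $\tilde u\ge0$, and $u$ is its normalization. The linearization $L+(1-\theta)\rho\tilde u^{\theta-2}$ is invertible, which gives the smooth dependence.

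In both problems $\Phi$ is homogeneous of degree one, $\Phi'(\rho)=U$, and $\|U\|_n\leq C$. We denote by $\mathcal U$ the set of all the potentials $U$.

Let $E_m=E_m^-\oplus E_m^+$ be the span of the eigenspinors with eigenvalues in $[-m,m]$, and let $\Pi_m$ be the projection onto it. We consider the smooth function
$$Q(\psi)=\frac{\int\la D\psi,\psi\ra}{\Phi(|\psi|^2)}$$
on the real projective space $\mathbb P(E_m)$. A dot denotes the derivative with respect to $\psi$ in a direction $\phi$.

\begin{proposition}\label{morse}
For $m\geq\mu_k$ there are $\psi\in E_m$ and $0<\lambda\leq\mu_k$ with
$$\Phi(|\psi|^2)=1,\qquad D\psi=\lambda\Pi_m(U\psi),\qquad\|\psi\|\leq C\lambda,$$
and there is a $k$-dimensional subspace of $E_m^+$ on which
\begin{equation}\label{hess}
\|\phi\|^2\leq\lambda\int U|\phi|^2+\lambda\mathcal B(\phi),\qquad \mathcal B(\phi):=\int\dot U\la\psi,\phi\ra.
\end{equation}
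\end{proposition}

\begin{proof}
Let $F_k$ be the span of the first $k$ positive eigenspinors, and let $j=\dim E_m^-+k-1$. By \eqref{gap}, $Q\leq\mu_k$ on $\mathbb P(E_m^-\oplus F_k)$, which represents the generator of $H_j(\mathbb P(E_m);\mathbb Z_2)$. Fix $0<c_0<\min_{\mathbb P(E_m^+)}Q$.

Approximate $Q$ in $C^2$ by Morse functions $Q_i$. The set $\{Q_i\leq c_0\}$ lies in the complement of $\mathbb P(E_m^+)$, which deformation retracts onto $\mathbb P(E_m^-)$, of dimension less than $j$. So our cycle is non-zero in the homology of the pair $(\{Q_i\leq\mu_k+o(1)\},\{Q_i\leq c_0\})$, and $Q_i$ has a critical point of index $j$ between these levels.

In the limit we obtain a critical point $\psi$ of $Q$, with $\lambda=Q(\psi)\in[c_0,\mu_k]$. Counting the radial direction, its Hessian is non-positive on a subspace of $E_m$ of dimension $j+1$. This subspace meets $E_m^+$ in dimension at least $k$. With the normalization $\Phi(|\psi|^2)=1$, non-positivity there is \eqref{hess}. The bound on $\|\psi\|$ follows from \eqref{hold}.
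\end{proof}

The next lemma shows that the non-local term $\mathcal B$ affects only $o(\lambda^n)$ directions. All constants are independent of $k$ and $m$.

\begin{lemma}\label{coupling}
Let $\psi,\lambda$ be as in Proposition \ref{morse}, and let $0<\e<\frac12$. On a subspace of $E_m$ of codimension at most $C_\e(1+\lambda)^{n-1}$,
$$\lambda\mathcal B(\phi)\leq\e\|\phi\|^2+8\e\lambda\int U|\phi|^2.$$
\end{lemma}

\begin{proof}
Put $\rho=|\psi|^2$ and $\sigma=\la\psi,\phi\ra$, so that $\dot\rho=2\sigma$.

\emph{A trace bound.} Let $\mathcal K$ be $V$, or $G$ with $n\geq4$. Then $\mathcal K\asymp d^{-\alpha}$, with $\alpha=2$ or $\alpha=n-2$ respectively. For a smooth spinor $\chi$, the form $\int\la\chi,\phi\ra\mathcal K\la\chi,\phi\ra$ is represented on $H^{1/2}$ by the self-adjoint operator $\mathcal T\phi=|D|^{-1}(\chi\,\mathcal K\la\chi,\phi\ra)$. The power $\mathcal T^\alpha$ has order less than $-n$, so its trace is computed from its kernel. The kernel of $|D|^{-1}$ is $O(d^{1-n})$. With cyclic indices and $\omega=|\chi|^2$,
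\begin{equation}\label{trace}
\begin{aligned}
\tr\mathcal T^\alpha&\leq C\int\prod_{i=1}^\alpha|\chi(x_i)|\,d(x_i,y_i)^{-\alpha}\,|\chi(y_i)|\,d(y_i,x_{i+1})^{1-n}\\
&\leq C\int\prod_{i=1}^\alpha\omega(x_i)\,d(x_i,x_{i+1})^{1-\alpha}.
\end{aligned}
\end{equation}
For the second inequality we used $2\prod|\chi(x_i)||\chi(y_i)|\leq\prod\omega(x_i)+\prod\omega(y_i)$, and integrated out the unweighted variables. Suppose that \eqref{trace} is bounded by a constant. Since $\mathcal T^\alpha\geq0$, the operator $2\lambda\mathcal T$ then has at most $C(\lambda/\e)^\alpha$ eigenvalues above $\e$, and $\alpha\leq n-1$.

\emph{Equation \eqref{eqv}.} Here $\mathcal B=2\V(\sigma)-2(\int U\sigma)^2\leq2\V(\sigma)$. With $\chi=\psi$, the last integral in \eqref{trace} is at most $C\V(\rho)=C$, as required.

\emph{System \eqref{DE} with $n\geq4$.} Differentiate \eqref{EL} and test with $\dot u$, using $\int\dot uLu=0$. This gives
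\begin{equation}\label{lin}
\mathcal B=\theta Z,\qquad 2Z:=2\int u^{\theta-1}\sigma\dot u=\int\dot uL\dot u+(1-\theta)\int\rho u^{\theta-2}\dot u^2.
\end{equation}
Since $\theta\leq1$, the Cauchy-Schwarz inequality yields $\mathcal B\leq2\int\la\chi,\phi\ra G\la\chi,\phi\ra$ with $\chi=u^{\theta-1}\psi$. Note that $\omega=u^{\theta-1}Lu$.

The last integral in \eqref{trace} runs over a cycle with $n-2$ edges, each carrying $d^{3-n}$. The factor of the longest edge is at most the product of $d^{-1}$ over the other $n-3$ edges. Hence
$$\tr\mathcal T^{n-2}\leq C\int\omega(x_1)G(x_1,x_2)\omega(x_2)\cdots G(x_{n-3},x_{n-2})\omega(x_{n-2}).$$
For $1\leq j\leq\frac{n-2}2$ we have $j\theta\le1$. Concavity and $R>0$ give $L(U^j)\geq j\theta\,\omega U^{j-1}$, and so $G(\omega U^{j-1})\leq CU^j$. We integrate from both ends of the chain toward a middle vertex, which takes at most $\frac{n-2}2$ steps on each side. The result is
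$$\tr\mathcal T^{n-2}\leq C\int\omega U^{n-3}=C\int uLu=C.$$

\emph{System \eqref{DE} with $n=3$.} Now $\theta=2$, and $\Phi(\rho)=1$ implies $\rho\leq L$ as quadratic forms. Kato's inequality gives $\rho\leq CD^2$ on spinors. Since the square root is operator monotone, $\rho^{1/2}\leq C|D|$. Testing with $\psi$, we get $\int\rho^{3/2}\leq C\|\psi\|^2\leq C\lambda^2$.

The function $\dot u$ is linear in $\phi$. By the CLR inequality, $\int\rho\dot u^2\leq\e\int\dot uL\dot u$ under at most $C_\e\lambda^2$ linear conditions on $\phi$. Then \eqref{lin} gives $\int\dot uL\dot u\leq4Z$, and
$$Z^2\leq\int\rho\dot u^2\int U|\phi|^2\leq4\e Z\int U|\phi|^2 .$$
Thus $\mathcal B=2Z\leq8\e\int U|\phi|^2$.
\end{proof}

The set $\mathcal U$ is not precompact in $L^n$, so the usual Weyl law does not apply uniformly to it. We use instead that its elements are close to step functions with a bounded number of steps. Subdividing a smooth triangulation, we write $M$ as a finite union of smoothly embedded cubes $[0,1]^n$ with disjoint interiors. By a \emph{cube} we mean a dyadic subcube of one of these, and we ignore boundaries.

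\begin{lemma}\label{step}
For every $\e>0$ there is $N_\e$ with the following property. For each $U\in\mathcal U$ there are at most $N_\e$ disjoint cubes $\mathsf Q_i$ and numbers $a_i\geq0$ such that $\|U-\sum a_i1_{\mathsf Q_i}\|_n\leq\e$.
\end{lemma}

\begin{proof}
In both problems $U=(\mathcal K\zeta)^{q/n}$, where $\zeta\geq0$, $\int\zeta\mathcal K\zeta=1$, $\mathcal K\asymp d^{-\alpha}$, $|\nabla\mathcal K|\leq Cd^{-\alpha-1}$ and $q=2n/\alpha>2$. Taking the power $q/n$ is uniformly continuous from bounded sets of non-negative functions in $L^q$ to $L^n$. So it suffices to approximate $F=\mathcal K\zeta$ in $L^q$.

Write $\mathcal K=\sum_{j\ge0}\mathcal K_j$, where $\mathcal K_j$ is supported in $\{d\leq C2^{-j}\}$, $0\leq\mathcal K_j\leq C2^{j\alpha}$ and $|\nabla\mathcal K_j|\leq C2^{j(\alpha+1)}$. For a cube $\mathsf Q$ of generation $j$, with $C2^{-j}$-neighborhood $\mathsf Q^*$, put $F_{\mathsf Q}=1_{\mathsf Q}\mathcal K_j\zeta$ and $c_{\mathsf Q}=2^{j\alpha/2}\int_{\mathsf Q^*}\zeta$. Then $F=\sum F_{\mathsf Q}$, and
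$$F_{\mathsf Q}+2^{-j}|\nabla F_{\mathsf Q}|\leq Cc_{\mathsf Q}|\mathsf Q|^{-1/q}\ \text{ on }\mathsf Q,\qquad\sum c_{\mathsf Q}^2\leq C\iint\frac{\zeta(x)\zeta(y)}{d(x,y)^{\alpha}}\leq C.$$

For any $N$ distinct cubes, $\sum|\mathsf Q|^{-1/q}1_{\mathsf Q}$ is pointwise at most $C$ times its largest term. Its $L^q$ norm is therefore at most $CN^{1/q}$. The $i$-th largest $c_{\mathsf Q}$ is at most $Ci^{-1/2}$. Summing over dyadic blocks of indices $i$, we see that keeping only the $N$ largest terms produces an error of at most $CN^{1/q-1/2}$.

We fix $N$ large and use the gradient bound on the terms kept. This approximates $F$ by $\sum_{i\leq N'}b_i1_{\mathsf Q_i}$, with distinct cubes and $0\leq b_i\leq C'|\mathsf Q_i|^{-1/q}$. Here $N'$ and $C'$ depend only on the accuracy required.

It remains to make the cubes disjoint. Let $\mathsf Q_i'$ be $\mathsf Q_i$ minus the smaller cubes of the family. The sets $\mathsf Q_i'$ are disjoint, and on $\mathsf Q_i'$ the sum is a constant not exceeding $N'C'|\mathsf Q_i|^{-1/q}$. Divide $\mathsf Q_i$ into $2^{nl}$ dyadic subcubes. All but at most $N'$ of them are contained in $\mathsf Q_i'$ or disjoint from it. We keep those contained in $\mathsf Q'_i$. The new error tends to zero as $l\to\infty$, uniformly in $F$.
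\end{proof}

\begin{proposition}\label{uniform}
For every $\e>0$ there is $C_\e$ such that the following holds for all $U\in\mathcal U$ and $\lambda>0$. A subspace of smooth spinors in $H^+$ on which $\|\phi\|^2\leq\lambda\int U|\phi|^2$ has dimension at most
$$\lambda^n\Big(\kappa\int U^n+\e\Big)+C_\e.$$
\end{proposition}

\begin{proof}
Let $\e$ be small. We shall impose at most $\lambda^n(\kappa\int U^n+C\e)+C_\e$ linear conditions on $\phi$, under which $\lambda\int U|\phi|^2\leq(1-\e)\|\phi\|^2$. This proves the claim.

Apply Lemma \ref{step} with accuracy $\e^2$. By subdividing, we may assume that the side lengths $r_i$ are below any threshold depending only on $\e$. Fix $\chi\in C_c^\infty((0,1)^n)$ with $0\leq\chi\leq1$ and $\|1-\chi^2\|_n\leq\e^2$, and let $\chi_i$ be its copy on $\mathsf Q_i$. Then $U'=|U-\sum a_i\chi_i^2|$ satisfies $\|U'\|_n\leq C\e^2$. By the CLR inequality, $C(\e\lambda)^n$ conditions ensure
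\begin{equation}\label{rest}
\lambda\int U'|\phi|^2\leq\e\|\phi\|^2.
\end{equation}

To localize both the norm and the condition $\phi\in H^+$, we use $F=e^{-tD}\phi$ on $M\times(0,\infty)$. It satisfies
$$(\partial_t+D)F=0,\qquad\tfrac12\|(\partial_t-D)F\|_2^2=\|\phi\|^2,\qquad\|F\|_{H^1}\leq C\|\phi\|.$$
Fix a smooth function $0\le\vartheta\le1$ supported in $[0,1)$ with $\vartheta(0)=1$, and put $F_i=\chi_i\vartheta(t/r_i)F$. In a fixed unitary trivialization, freeze the metric and the principal part of $D$ at the center of $\mathsf Q_i$. Identifying opposite faces, we obtain the Dirac operator $D_i$ of a flat torus. We have
$$\big|(\partial_t\pm D_i)F_i-\chi_i\vartheta(t/r_i)(\partial_t\pm D)F\big|\leq Cr_i|\partial F|+C_\e r_i^{-1}|F|.$$
Divide $\mathsf Q_i\times(0,r_i)$ into $l^{n+1}$ equal boxes, and require $F$ to have mean zero on each. Take $l$ large and the $r_i$ small, depending only on $\e$. By Poincar\'e's inequality, the right side then has $L^2$ norm at most $\e\|F\|_{H^1(\mathsf Q_i\times(0,r_i))}$. This costs $C_\e$ conditions in total, whatever the sizes of the cubes.

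Write $D_i=D_i^+-D_i^-$ for the decomposition into positive and negative parts, and put $\phi_i=\chi_i\phi$. Integration in $t$ gives
$$\|(\partial_t\mp D_i)F_i\|_2^2=\|\partial_tF_i\|_2^2+\|D_iF_i\|_2^2\pm\int\la D_i\phi_i,\phi_i\ra\geq2\int\la D_i^\pm\phi_i,\phi_i\ra.$$
The cubes are disjoint. So the sum over $i$ of the left sides is at most $2(1+C\e)\|\phi\|^2$ for the upper sign, and at most $C\e^2\|\phi\|^2$ for the lower sign. Hence
$$\sum_i\int\la(D_i^++\e^{-1}D_i^-)\phi_i,\phi_i\ra\leq(1+C\e)\|\phi\|^2.$$

Finally, require $\phi_i$ to be orthogonal to the eigenspinors of $D_i^++\e^{-1}D_i^-$ with eigenvalue at most $(1+C_1\e)\lambda a_i$. For a large fixed $C_1$, this gives $\lambda\sum a_i\int\chi_i^2|\phi|^2\leq(1-2\e)\|\phi\|^2$. Together with \eqref{rest}, this is the required inequality. By counting lattice points, the number of these last conditions is at most
$$\sum_i\Big((1+C\e)\kappa\lambda^na_i^n|\mathsf Q_i|+C_\e\Big)\leq\lambda^n\Big(\kappa\int U^n+C\e\Big)+C_\e.\qedhere$$
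\end{proof}

\subsection{The case where $M$ is not conformal to the round sphere}

Let $\psi_{k,m},\lambda_{k,m},U_{k,m}$ be given by Proposition \ref{morse}. By \eqref{hess} and Lemma \ref{coupling}, we have $(1-\e)\|\phi\|^2\leq(1+8\e)\lambda\int U|\phi|^2$ on a subspace of $E_m^+$ of dimension at least $k-C_\e(1+\lambda)^{n-1}$. Proposition \ref{uniform} then gives, for every $\e>0$,
$$k\leq\lambda_{k,m}^n\Big(\kappa\int U_{k,m}^n+\e\Big)+C_\e .$$
We compare this with \eqref{weyl} and recall that $\lambda_{k,m}\leq\mu_k$. There are numbers $\e_k\to0$, independent of $m$, such that
\begin{equation}\label{key}
\int U_{k,m}^n\geq\Big(\frac{\lambda_{k,m}}{\mu_k}\Big)^n\int U_{k,m}^n\geq v-\e_k.
\end{equation}
Fix a large $k$ and let $m\to\infty$. Along a subsequence, $\psi_{k,m}\rightharpoonup\hat\psi_k$ in $H^{1/2}$ and $\lambda_{k,m}\to\lambda_k$. Since $\|U_{k,m}\|_n\leq C$, we have $\lambda_k\asymp\mu_k\asymp k^{1/n}$.

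\begin{proof}[Proof of Theorem \ref{main} ii)]
Put $\rho_k=|\hat\psi_k|^2$ and $\sigma_m=|\psi_{k,m}-\hat\psi_k|^2$. By \eqref{split}, $D\hat\psi_k=\lambda_k(V\rho_k)\hat\psi_k$ and $\V(\rho_k)+\V(\sigma_m)\to1$. The Brezis-Lieb lemma, \eqref{key}, Proposition \ref{propV} ii) and Lemma \ref{conc} give
$$v-\e_k\leq\|V\rho_k\|_n^n+\limsup_m\|V\sigma_m\|_n^n\leq C\V(\rho_k)^{n/2}+v_0.$$
Since $v>v_0$, we have $0<c\leq\V(\rho_k)\leq1$ for all large $k$. The spinor $\psi_k=\lambda_k^{1/2}\hat\psi_k$ solves \eqref{eqv} and is smooth by Lemma \ref{reg}. Its energy is $\frac14\lambda_k^2\V(\rho_k)\asymp k^{2/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainDE}]
Here $\int U_{k,m}^n=\int u_{k,m}^{2^*}\leq v$, so \eqref{key} gives $\lambda_k/\mu_k\to1$. We may assume that $u_{k,m}\rightharpoonup\hat u_k$ in $H^1$. Put $t_k=\int\hat u_kL\hat u_k\in[0,1]$. The Brezis-Lieb lemma and Aubin's sharp Sobolev inequality \cite{LP} give
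\begin{equation}\label{last}
v-\e_k\leq\int\hat u_k^{2^*}+v_0(1-t_k)^{\frac n{n-2}}\leq vt_k+v_0(1-t_k).
\end{equation}
Hence $t_k\to1$, and $\hat u_k\neq0$ for large $k$.

Since $Lu_{k,m}\geq0$, $G\geq c>0$ and $R$ is a positive constant, we have $u_{k,m}\geq c\int u_{k,m}$. So $u_{k,m}$ has a positive lower bound as $m\to\infty$. This controls the negative power in \eqref{EL} when $n\geq5$. By Rellich's theorem, the nonlinear terms of both equations converge in $L^1$, and
$$L\hat u_k=|\hat\psi_k|^2\hat u_k^{\theta-1},\qquad D\hat\psi_k=\lambda_k\hat u_k^\theta\hat\psi_k,\qquad\inf\hat u_k>0.$$
In particular $\hat\psi_k\neq0$. The function $u_k=\lambda_k^{s}\hat u_k$ and a suitable multiple $\psi_k$ of $\hat\psi_k$ solve \eqref{DE}, and they are smooth by Lemma \ref{reg}. By \eqref{weyl},
$$\mathcal E(u_k,\psi_k)=\int u_kLu_k=\lambda_k^{n-2}t_k=(1+o(1))\Big(\frac k{\kappa v}\Big)^{\frac{n-2}n},$$
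and $v^{-(n-2)/n}=Y(M,[g])$.

Finally, \eqref{last} shows that $\int\hat u_k^{2^*}\to v$. We apply the splitting \eqref{last} once more, now to a weakly convergent subsequence of $(\hat u_k)$. Its limit $u$ satisfies $\int uLu=1$. So the convergence is strong in $H^1$, and $u$ minimizes the Yamabe quotient.
\end{proof}

\subsection{The case of the round sphere}

On $S^n$ we have $v=v_0$, so we pass to $\R P^n$. In the trivialization by Killing spinors, the fiber is a fixed module over the even Clifford algebra of $\R^{n+1}$. A vector $X\in T_xS^n$ acts as $X\cdot x$, and $\nabla_X=\partial_X\pm\frac12X\cdot x$. These formulas are invariant under $(x,X)\mapsto(-x,-X)$. Thus the Clifford bundle and the invertible operator $D$ descend to $\R P^n$, whether or not it is spin.

On even densities, $V$ acts through the kernel $V(x,y)+V(x,-y)$, which differs from $V$ by a smooth function near the diagonal. Proposition \ref{propV}, Lemmas \ref{reg} and \ref{conc}, and the arguments of this section therefore apply on $\R P^n$, provided that \eqref{gap} holds.

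For \eqref{eqv}, take a round metric of volume $v$ on $\R P^n$. On $S^n$ the operator $V$ is positive definite, and constants are extremal in \eqref{hls}, so $V1=S(2v)^{1-2/n}$. Hence, on $\R P^n$,
$$\V(\rho)\geq2^{1-2/n}Sv^{-2/n}\Big(\int\rho\Big)^2.$$
So \eqref{gap} holds with $v=2^{n/2-1}S^{n/2}>v_0$.

For \eqref{DE}, Obata's theorem \cite{LP} shows that Yamabe minimizers of $\R P^n$ lift to Yamabe minimizers of $S^n$. So $Y(\R P^n)=2^{-2/n}Y(S^n)$, and \eqref{gap} holds again.

Lifting the solutions to $S^n$ doubles their energy. We assign to the index $k$ the lift of the solution of index $[k/2]$. This gives Theorem \ref{main} ii) and Theorem \ref{mainDE} on the sphere, with the stated asymptotics. \qed

\end{document}
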